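\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\mP}{\mathbb P}
\newcommand{\mE}{\mathbb E}
\newcommand{\vep}{\varepsilon}
\newcommand{\pc}{p_{\rm c}}
\newcommand{\dc}{d_{\rm c}}
\newcommand{\kk}{\mathbf k}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}

\title{Critical points of spread-out models above the upper critical\\
dimensions, without the lace expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van der Hofstad and Sakai showed that the critical points of spread-out
self-avoiding walk, oriented percolation and the contact process for $d>4$,
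and of spread-out percolation for $d>6$, have the form
$\pc=1+C(D)+O(L^{-2d})$. Here $L$ is the range of the step distribution $D$,
and $C(D)$ is an explicit sum over random walk loops. Their proof rests on a
convergent lace expansion for each model. We give a short and self-contained
proof that needs no such expansion. We show that the inverse susceptibility has
slope $-1+O(L^{-d})$ all the way up to $\pc$, by comparing the normalized
Fourier transform of the two-point function with a solution of the logistic
equation. We then compute the inverse susceptibility at $p=1$ by a first-step
decomposition.
\end{abstract}

\section{Introduction and main results}

A lattice model whose interaction is spread over a large distance $L$ looks
locally like a random walk or a branching random walk, and its critical point
is close to the mean-field value 1. Above the upper critical dimension, van der
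Hofstad and Sakai \cite{HS05} determined the difference, up to an error
$O(L^{-2d})$, for self-avoiding walk, percolation, oriented percolation and the
contact process. Their argument starts from the lace expansion for each model,
whose convergence is imported from earlier papers.

Here we prove the same theorem from first principles. The only results about the
models that we quote are the BK inequality, Russo's formula and the divergence
of the susceptibility at the critical point.

\subsection{Models}

Let $o$ be the origin of $\Zd$, let $\delta$ be its indicator function, and let
$\beta=L^{-d}$. The step distribution $D$ is a probability distribution on
$\Zd$ with $D(o)=0$ and $D(x)=D(-x)$. As in \cite{HS05}, we assume that, for
constants $c,C>0$ and $\eta\in(0,1)$ independent of $L$,
\begin{equation}\label{D}
\|D\|_\infty\le C\beta,\qquad
\eta\wedge(cL^2|k|^2)\le1-\hat D(k)\le2-\eta\qquad(k\in[-\pi,\pi]^d),
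\end{equation}
where $\hat D(k)=\sum_xD(x)e^{ik\cdot x}$. Nothing else is assumed. All
constants below, including those in $O(\cdot)$, depend only on $d$ and the
constants in \eqref{D}, and $L$ is taken large in terms of these. The letter
$C$ may change its value from line to line.

A walk $\omega=(\omega_0,\dots,\omega_n)$ has length $|\omega|=n$ and weight
$W_p(\omega)=\prod_{i=1}^npD(\omega_i-\omega_{i-1})$. For \emph{self-avoiding
walk}, $\tau(x)$ is the total weight of the walks from $o$ to $x$ that visit no
site twice. For \emph{percolation}, the bonds $\{x,y\}$ are independently
occupied with probabilities $pD(y-x)$, and $\tau(x)=\mP(o\lr x)$ is the
probability that an occupied path joins $o$ to $x$. In both cases the
susceptibility is $\chi=\chi_p=\sum_x\tau(x)$.

In the \emph{oriented model} with time step $\vep\in(0,1]$, the bonds from
$(x,t)$ to $(y,t+\vep)$ in $\Zd\times\vep\Z$ are independently occupied with
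probabilities $q(y-x)$, where
\[
q=(1-\vep)\delta+p\vep D.
\]
We call the bonds with $x\ne y$ \emph{arrows}, and write $\to$ for connection by
an oriented occupied path. Let
\[
\xi_t=\{x:(o,0)\to(x,t)\},\qquad \tau(x,t)=\mP(x\in\xi_t),\qquad
m_t=\mE|\xi_t|,\qquad \chi=\vep\sum_{t}m_t .
\]
The case $\vep=1$ is \emph{oriented percolation}. The \emph{contact process} is
the continuous-time chain $\xi_t$ with $\xi_0=\{o\}$ in which each site of
$\xi_t$ is removed at rate 1 and each $y\notin\xi_t$ is added at rate
$p\sum_{x\in\xi_t}D(y-x)$. Its susceptibility is $\chi=\int_0^\infty m_t\,dt$,
where again $m_t=\mE|\xi_t|$.

In every model, $\pc=\sup\{p:\chi_p<\infty\}$. We use the classical fact that
$\chi_p\uparrow\infty$ as $p\uparrow\pc$; see \cite{MS93} for self-avoiding walk
and \cite{AN84} for percolation. For the oriented model and the contact process,
the Markov property gives $m_t\le m_sm_{t-s}$, so that
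$\sqrt{m_t}\le\frac12(m_s+m_{t-s})$. Summing or integrating over $s\in[0,t]$
yields
\begin{equation}\label{sub}
t\sqrt{m_t}\le\chi .
\end{equation}
Hence $\chi<\infty$ if and only if $m_t<1$ for some $t>0$. This is an open
condition on $p$, which gives the divergence of $\chi$ for these models too.

The other two tools are used in the following forms (see \cite{G99}). The
\emph{BK inequality} says that the probability that several connections are
realized by bond-disjoint paths is at most the product of their probabilities.
\emph{Russo's formula} says that, for an increasing event depending on finitely
many bonds, the derivative of its probability with respect to the occupation
probability of a bond is the probability that this bond is pivotal.

Finally, let $*$ denote convolution on $\Zd$ and let $G=\sum_{n\ge0}D^{*n}$. We
show in Appendix~\ref{s:rw} that
\begin{equation}\label{rw}
\|D*G^{*j}\|_\infty=O(\beta)\qquad\text{if }d>2j.
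\end{equation}

\subsection{Main results}

Put $\dc=6$ for percolation and $\dc=4$ otherwise. The superscripts sa, cp, op
and pe stand for self-avoiding walk, the contact process, oriented percolation
and percolation.

\begin{theorem}[{\cite[Theorem 1.1]{HS05}}]\label{t:main}
Assume \eqref{D} and let $d>\dc$. Then, as $L\to\infty$,
\begin{align}
\pc^{\rm sa},\ \pc^{\rm cp}&=1+\sum_{n\ge2}D^{*n}(o)+O(\beta^2),\label{sacp}\\
\pc^{\rm op}&=1+\frac12\sum_{n\ge2}D^{*2n}(o)+O(\beta^2),\label{op}\\
\pc^{\rm pe}&=1+D^{*2}(o)+\frac12\sum_{n\ge3}(n+1)D^{*n}(o)+O(\beta^2).\label{pe}
\end{align}
\end{theorem}

By \eqref{rw}, each of the sums is $O(\beta)$. Their evaluation for the uniform
distribution on a box, carried out in \cite[Appendix B]{HS05}, concerns random
walk alone and is not repeated here.

We next describe earlier work. For the contact process, the order of $\pc-1$
was found by Bramson, Durrett and Swindle \cite{BDS89}, and its leading
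coefficient by Durrett and Perkins \cite{DP99}. These results reach lower
dimensions, but do not give the error $O(\beta^2)$. The proof of
Theorem~\ref{t:main} in \cite{HS05} uses the lace expansion estimates of
\cite{HaS90,HS04,HSl02,HSl03a,HSl03b} and, for percolation, the decay of the
critical two-point function from \cite{HHS03}.

Mean-field behavior has recently been derived without the lace expansion by
Duminil-Copin and Panis \cite{DP25}, by Duminil-Copin, Markar, Panis and Slade
\cite{DMPS26}, and by Blanc-Renaudie \cite{BR26}. The closest of these to the
present paper is \cite{DMPS26}. It runs a bootstrap on upper and lower bounds
for the variation of $\tau$ in $p$, and accepts a small loss in the exponents.
We follow it in both respects. For self-avoiding walk and percolation with
finite range, it contains Proposition~\ref{p:slope} below, and hence
$\pc=1+O(\beta)$, as a consequence of a pointwise bound on $\tau$ obtained from
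random walk estimates. The oriented models are not among its applications. We
need much less than a pointwise bound, and the short Fourier argument of
Section~\ref{ss:square} supplies what we need for all the models at once.

Several other ingredients are borrowed. From \cite{HS05} we take the idea of
computing at $p=1$, where random walk bounds are available. The time
discretization is that of \cite{BG91,S01}, also used in \cite{HS05}. The
differential inequalities of Section~\ref{ss:diff} are of the classical type
found in \cite{AN84,MS93}, and the continuity argument is the one familiar from
the lace expansion. The inequality \eqref{sub} and its use in
Lemma~\ref{l:mass} follow Hutchcroft \cite[Lemma 3.4]{H19}. Meeting
probabilities of random walks were used to estimate oriented critical points
already in \cite{CD83}.

\subsection{Overview of the proof}

The graph of $p\mapsto\chi_p^{-1}$ reaches zero at $\pc$. The first step is to
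show that it is almost a straight line.

\begin{prop}\label{p:slope}
Let $d>\dc$ and let $L$ be large. For self-avoiding walk, percolation and the
oriented model, uniformly in $\vep$ and $p\in[0,\pc)$,
\[
\chi_p^{-1}\le\pc-p\le(1+C\beta)\,\chi_p^{-1}.
\]
\end{prop}

Since $\chi_0=1$, it follows that $1\le\pc\le1+C\beta$ and that
\begin{equation}\label{reduce}
\pc=1+\lim_{p\uparrow1}\chi_p^{-1}+O(\beta^2).
\end{equation}
The second step is to compute this limit up to $O(\beta^2)$. Removing the first
step of a walk, or the root of a cluster, gives an identity
$1=(1-p)\chi+\Sigma$, where $\Sigma$ accounts for loops through the origin. For
$p<1$ we bound $\Sigma/\chi$ from both sides by random walk quantities.

The idea behind Proposition~\ref{p:slope} is as follows. The ratio
$f=|\hat\tau(k)|/\chi$, as a function of $s=\log\chi$, satisfies the logistic
inequality $df/ds\le-f(1-f)$ up to a small additive error. This error matters
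when $f$ is close to 1, which is the case for small $k$. However, once $f$ has
become small at the frequency $Mk$, positivity of $\tau$ forces $1-f$ to be at
least of order $M^{-2}$ at the frequency $k$. Then $f$ becomes small at $k$
after a further time of about $2\log M$. By induction, $|\hat\tau|$ is small
compared with $\chi$ outside a ball of radius $O(\chi^{-4/9}/L)$. The expected
exponent is $\frac12$, but $\frac49$ is enough because $d\ge\dc+1$.

Proposition~\ref{p:slope} is proved in Section~\ref{s:slope}. The limit in
\eqref{reduce} is computed for self-avoiding walk in Section~\ref{s:saw}, and for
the percolation models in Section~\ref{s:perc}. Appendix~\ref{s:rw} contains the
random walk bounds, and Appendix~\ref{s:cp} the passage from the oriented model
to the contact process.

\section{Slope of the inverse susceptibility}\label{s:slope}

In this section $p<\pc\wedge2$. For the two unoriented models, put
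$\Lambda=\Zd$, $\vep=1$ and $J=D$. For the oriented model, put
$\Lambda=\Zd\times\vep\Z$ and $J(x,t)=\vep^{-1}D(x)\ind{t=\vep}$, and write
$g_t=g(\cdot,t)$ for a function $g$ on $\Lambda$. Norms, inner products,
Fourier transforms and the convolution $\star$ on $\Lambda$ refer to $\vep$
times counting measure; on $\Zd$ they refer to counting measure. The Fourier
variable is $\kk=k$ or
$\kk=(k,\lambda)\in[-\pi,\pi]^d\times[-\pi/\vep,\pi/\vep]$, and integrals over
$\kk$ are normalized as in Plancherel's formula. Thus $\|\tau\|_1=\chi$,
$\|J\|_1=1$ and $|\hat J(\kk)|=|\hat D(k)|$. Derivatives in $p$ are understood
almost everywhere.

Our aim is to show that
\[
\theta=1-\frac{\partial_p\chi}{\chi^2}=1+\partial_p\chi^{-1}
\]
is $O(\beta)$. Let $B=\tau$ for self-avoiding walk and
$B=\vep\sum_t\tau_t*\tau_t$ for the oriented model, and define
\[
S=\|\tau\star J\star\tau\|_2^2,\qquad
T=\begin{cases}(D*\tau^{*3})(o)&\text{for percolation},\\
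\beta+\|D*B\|_2^2&\text{otherwise.}\end{cases}
\]
We state three lemmas, deduce the proposition, and then prove the lemmas.

\begin{lemma}\label{l:diff}
The map $p\mapsto\tau$ is locally Lipschitz in $\|\cdot\|_1$, and
\[
0\le\partial_p\tau\le\tau\star J\star\tau,\qquad 0\le\theta\le CT.
\]
\end{lemma}

\begin{lemma}\label{l:mass}
In the oriented model, if $\theta\le\frac12$ on $[0,p]$, then
$\sup_tm_t\le C$ at $p$. In particular, $\vep\sum_tm_t^2\le C\chi$.
\end{lemma}

\begin{lemma}\label{l:square}
Let $d>\dc$. There is a constant $\theta_0\in(0,\frac12]$ such that, if
$\theta\le\theta_0$ on $[0,p]$, then $S\le C\beta\chi^\alpha$ at $p$. Here
$\alpha=\frac{16}9$ for self-avoiding walk, $\alpha=\frac89$ for percolation and
$\alpha=\frac79$ for the oriented model.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:slope}]
Suppose that $\theta\le\theta_0$ on $[0,p]$. Then $\partial_p\chi\ge\chi^2/2$,
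so that, for every exponent $a$,
\begin{equation}\label{int}
\int_0^p\chi_{p'}^a\,dp'\le2\int_1^{\chi_p}y^{a-2}\,dy .
\end{equation}
For $a=\frac89$ this is at most 18. For percolation, $T=0$ at $p=0$ and
\[
\partial_pT\le3(D^{*2}*\tau^{*4})(o)=3S\le C\beta\chi^{8/9}.
\]
For the other two models, $\|D*B\|_2\le\|D\|_2\le C\beta^{1/2}$ at $p=0$, and
$\|\partial_pB\|_2\le C\beta^{1/2}\chi^{8/9}$. Indeed, for self-avoiding walk
$\|\partial_pB\|_2\le S^{1/2}$, while for the oriented model the inequalities of
Young and Cauchy--Schwarz give
\[
\|\partial_pB\|_2\le2\vep\sum_tm_t\,\|(\tau\star J\star\tau)_t\|_2
\le2\Big(\vep\sum_tm_t^2\Big)^{1/2}S^{1/2}\le C\beta^{1/2}\chi^{\frac12+\frac7{18}}.
\]
In all cases, integration gives $T\le C\beta$ at $p$.

We have shown that, for some constants $C_1,C_2$, we have $\theta\le C_1T$, and
that $C_1T\le\theta_0$ on $[0,p]$ implies $T\le C_2\beta$ at $p$. The function
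$T$ is continuous, and is at most $C_2\beta$ at $p=0$. If $L$ is so large that
$C_1C_2\beta<\theta_0$, then $C_1T$ can never reach $\theta_0$. Therefore
$-1\le\partial_p\chi^{-1}\le-1+C\beta$ on $[0,\pc\wedge2)$. Since $\chi_0=1$ and
$\chi^{-1}>0$, this forces $\pc<2$. Integrating from $p$ to $\pc$ proves the
proposition.
\end{proof}

\subsection{Differential inequalities}\label{ss:diff}

We prove Lemma~\ref{l:diff} for each model in turn. For the percolation models,
Russo's formula is applied in a finite box and integrated in $p$. The bounds
below on pivotal probabilities by products of two-point functions hold in every
box, so dominated convergence gives the formula in infinite volume. The
Lipschitz property and $\theta\ge0$ follow from
$0\le\partial_p\tau\le\tau\star J\star\tau$.

\begin{proof}[Self-avoiding walk]
Differentiating $W_p(\omega)$ marks one step $(u,v)$ of $\omega$. Hence
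$\partial_p\tau(x)$ is the sum over $u,v$ of $D(v-u)$ times the weight of the
pairs of disjoint self-avoiding walks from $o$ to $u$ and from $v$ to $x$.
Without the disjointness we get $(\tau*D*\tau)(x)$. The pairs that share a site
$z$ have weight at most $\tau(z)\tau(u-z)\tau(z-v)\tau(x-z)$. Summing over
$u,v,x,z$ gives $\theta\le(D*\tau*\tau)(o)$. Since $\tau\le\delta+2D*B$, we
conclude that
\[
\theta\le4\|D\|_2\|D*B\|_2+4\|D*B\|_2^2\le CT.\qedhere
\]
\end{proof}

\begin{proof}[Percolation]
By Russo's formula, $\partial_p\tau(x)=\sum_{u,v}D(v-u)P(u,v,x)$, where
$P(u,v,x)$ is the probability that, with $\{u,v\}$ made vacant, $o\lr u$ and
$v\lr x$ in different clusters. By the BK inequality,
$P(u,v,x)\le\tau(u)\tau(x-v)$. For a lower bound, condition on the cluster $A$
of $o$. The probability that $v$ is joined to $x$ by a path avoiding $A$ is at
least $\tau(x-v)-\sum_{z\in A}\tau(z-v)\tau(x-z)$, again by the BK inequality.
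Thus
\[
P(u,v,x)\ge\tau(u)\tau(x-v)-\sum_z\mP(o\lr u,\ o\lr z)\,\tau(z-v)\tau(x-z).
\]
Splitting at a branch point gives the tree-graph bound
\begin{equation}\label{tree}
\mP(o\lr u,\ o\lr z)\le\sum_a\tau(a)\tau(u-a)\tau(z-a).
\end{equation}
Multiplying by $D(v-u)$ and summing, we obtain $\theta\le(D*\tau^{*3})(o)=T$.
\end{proof}

\begin{proof}[The oriented model]
For $a_1,\dots,a_j\in\Zd$, define
\begin{equation}\label{rho}
\rho(a_1,\dots,a_j)=\vep\sum_{x,t}\mP\big((x,0)\to(a_i,t)\ \forall i\big)
=\vep\sum_{x,t}\mP\big((a_i,0)\to(x,t)\ \forall i\big).
\end{equation}
The two expressions agree by time reversal, and $\rho$ is invariant under
translations and under reflection through $o$. Let $I(y)=\rho(o,y)$, so that
$I\le I(o)=\chi$.

Fix the arrow from $(u,s)$ to $(v,s+\vep)$ and a point $(x,t)$ with $t>s$, and
let $\xi'=\{y:(y,s+\vep)\to(x,t)\}$. The arrow is pivotal for $(o,0)\to(x,t)$
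exactly when $u\in\xi_s$, $v\in\xi'$ and no other occupied bond leads from
$\xi_s$ to $\xi'$. The two sets and the bonds between them are independent, so
\[
0\le\tau(u,s)\tau(x-v,t-s-\vep)-\mP(\text{pivotal})
\le\sum_{u',v'}\mP(u,u'\in\xi_s)\,q(v'-u')\,\mP(v,v'\in\xi').
\]
Multiplying by $\vep D(v-u)$ and summing over $u,v,s$ gives
$\partial_p\tau\le\tau\star J\star\tau$. Summing also over $(x,t)$, with weight
$\vep$, gives $\theta\chi^2\le(D*q*I*I)(o)$.

Of two different bonds leaving a site, at least one is an arrow. Therefore
\begin{equation}\label{V}
V(y):=\ind{y\ne o}\,(q*q)(y)\le2p\vep\,(D*q)(y).
\end{equation}
For $y\ne o$, split two paths from $(x,0)$ to $(o,t)$ and $(y,t)$ at their last
common point. The BK inequality gives $I(y)\le\chi\vep^{-1}(V*B)(y)$. Hence
$I\le\chi(\delta+4q*D*B)$, and since $\|q\|_1\le2$,
\[
\theta\le C\big(\|D\|_\infty+\|D\|_2\|D*B\|_2+\|D*B\|_2^2\big)\le CT.\qedhere
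\]
\end{proof}

\subsection{Bounds on $m_t$ and $S$}\label{ss:square}

\begin{proof}[Proof of Lemma~\ref{l:mass}]
By Russo's formula, $p\,\partial_p\tau(x,t)$ is the expected number of occupied
pivotal arrows for $(o,0)\to(x,t)$. This number is at most the number $n$ of
arrows on any occupied path to $(x,t)$, and $n\le6t+e^{n-6t}$. Summing the last
term over all paths, we obtain
\[
p\,\partial_pm_t\le6t\,m_t+e^{-6t}(1-\vep+ep\vep)^{t/\vep}\le6t\,m_t+1 .
\]
For $p\le1$ we have $m_t\le\|q\|_1^{t/\vep}\le1$. So if $m_t>1$ at $p$, there is
a $p'\in[1,p)$ at which $m_t=1$. By \eqref{sub}, $\chi_{p'}\ge t\vee1$. Since
$\partial_p\chi^{-1}\le-\frac12$, it follows that $p-p'\le2/(t\vee1)$. On
$[p',p]$ we have $\partial_p\log m_t\le6t+1$, and hence $m_t\le e^{14}$ at $p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:square}]
We show below that there are constants $\theta_0$ and $K$ such that, as long as
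$\theta\le\theta_0$,
\begin{equation}\label{decay}
|\hat\tau(\kk)|\le\frac\chi{16}+K\qquad\text{whenever}\qquad
|k|\ge r:=K\chi^{-4/9}/L .
\end{equation}
We first finish the proof assuming this. All the functions in the definition of
$S$ are nonnegative, so we may insert the pointwise bound on $\partial_p\tau$
before passing to Fourier space. This gives
\[
\partial_pS\le4\big\langle J\star\tau^{\star2},J^{\star2}\star\tau^{\star3}\big\rangle
\le4\int\hat D^2|\hat\tau|^5
\le\Big(\frac\chi4+4K\Big)S+4\chi^3\int_{|k|<r}|\hat\tau|^2 .
\]
For the unoriented models, the last integral is at most $Cr^d\chi^2$. For the
oriented model it is at most $Cr^d\vep\sum_tm_t^2\le Cr^d\chi$, by Plancherel's
formula in time and Lemma~\ref{l:mass}. Since $r^d=K^d\beta\chi^{-4d/9}$ and
$d\ge\dc+1$, the last term is at most $C\beta\chi^{\alpha+1}$ in each case. Using
$\partial_p\chi\ge\chi^2/2$, we obtain
\[
\partial_p\big(e^{-4Kp}\chi^{-1/2}S\big)\le C\beta\chi^{\alpha+1/2}.
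\]
At $p=0$, the function $\hat\tau$ does not depend on $k$, and $|\hat\tau|\le1$
and $\|\tau\|_2\le1$. Thus $S\le\|D\|_2^2\le C\beta$ there. As $\alpha>\frac12$,
integration with \eqref{int} gives $S\le C\beta\chi^\alpha$.
\end{proof}

\begin{proof}[Proof of \eqref{decay}]
Let $c_0=c\wedge\eta$. Fix an integer $M\ge3$ so large that
$\frac{18}{17}\log(45M^2)\le\frac94\log M$, and put
\[
\kappa=\frac1{3M^2},\qquad\theta_0=\frac{\kappa\wedge c_0}{144},\qquad
s_n=\frac{\log32}{c_0}+\frac94\,n\log M .
\]
We assume that $L\ge M$, and use $s=\log\chi$ as the parameter, so that
$ds/dp=(1-\theta)\chi$.

The function $\tau\star J\star\tau-\partial_p\tau$ is nonnegative and has total
mass $\theta\chi^2$. Therefore
$|\partial_p\hat\tau|\le|\hat D||\hat\tau|^2+\theta\chi^2$, and
$f=|\hat\tau(\kk)|/\chi\in[0,1]$ satisfies
\begin{equation}\label{logistic}
\frac{df}{ds}\le\frac{|\hat D|f^2+\theta}{1-\theta}-f\le|\hat D|f^2-f+4\theta_0 .
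\end{equation}
We prove by induction on $n\ge0$ that
\begin{equation}\label{ind}
f(\kk)\le\tfrac1{16}\qquad\text{whenever}\qquad|k|\ge M^{-n}/L\ \text{ and }\ s\ge s_n .
\end{equation}
If $|k|\ge1/L$, then $|\hat D(k)|\le1-c_0$ by \eqref{D}. So
$df/ds\le-c_0f+4\theta_0$ and $f\le e^{-c_0s}+\frac1{36}$, which proves the case
$n=0$.

Assume \eqref{ind} for $n$, and let $M^{-n-1}/L\le|k|<M^{-n}/L$. Then
$Mk\in[-\pi,\pi]^d$, and $f(M\kk)\le\frac1{16}$ at $s=s_n$. (The variable
$\lambda$, if present, is periodic and is not restricted in \eqref{ind}.) Now
$f(\kk)^2=\mE\cos(\kk\cdot(X-X'))$, where $X,X'$ are independent with law
$\vep\tau/\chi$. Since $1-\cos M\phi\le M^2(1-\cos\phi)$, at $s=s_n$ we have
\[
1-f(\kk)\ge\frac{1-f(\kk)^2}2\ge\frac{1-f(M\kk)^2}{2M^2}>\kappa .
\]
While $f\in[\frac1{16},1-\kappa]$ we have $f(1-f)\ge\kappa/2$, so that
\eqref{logistic} gives $df/ds\le-\frac{17}{18}f(1-f)$. In other words,
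\[
\frac d{ds}\log\frac f{1-f}\le-\frac{17}{18}.
\]
Thus $f(\kk)$ is at most $\frac1{16}$ after a further time
$\frac{18}{17}\log(15/\kappa)\le s_{n+1}-s_n$, and it cannot rise above
$\frac1{16}$ again. This advances the induction.

If $s\ge s_0$, choose $n$ with $s_n\le s<s_{n+1}$. Then
$M^{-n}\le Me^{s_0}\chi^{-4/9}$. If $s<s_0$, then $|\hat\tau|\le\chi\le e^{s_0}$.
Hence \eqref{decay} holds with $K=Me^{s_0}$.
\end{proof}

\section{Critical point for self-avoiding walk}\label{s:saw}

From now on $p<1$, so that $\tau\le G$ for both unoriented models. A \emph{loop}
is a walk $\omega$ from $o$ to $o$ of length $n\ge2$. It is \emph{simple} if
$\omega_0,\dots,\omega_{n-1}$ are distinct. Let
\[
\Delta_j(\omega)=\sum_{0\le i<i'<n}G^{*j}(\omega_i-\omega_{i'}).
\]
If $\omega$ is not simple, then $\Delta_1(\omega)\ge G(o)\ge1$. The following
bounds are proved in Appendix~\ref{s:rw}.

\begin{lemma}\label{l:loops}
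With the sums taken over all loops, $\sum_\omega W_1(\omega)\Delta_1(\omega)=O(\beta^2)$
if $d>4$, and
$\sum_\omega W_1(\omega)\big[|\omega|\Delta_1(\omega)+\Delta_2(\omega)\big]=O(\beta^2)$
if $d>6$.
\end{lemma}

A step from $o$ followed by a self-avoiding walk has total weight $p\chi$. The
walks of this kind that do not return to $o$ have weight $\chi-1$. Each of the
others consists of a simple loop $\omega$ and a self-avoiding walk from $o$ that
avoids $\omega\setminus\{o\}$. Writing $\chi(\omega)$ for the weight of the
latter walks, we get
\[
1=(1-p)\chi+\sum_{\omega\text{ simple}}W_p(\omega)\,\chi(\omega).
\]
The self-avoiding walks from $o$ that visit a site $a$ have weight at most
$G(a)\chi$. Hence $\chi\,[1-\Delta_1(\omega)]_+\le\chi(\omega)\le\chi$. The lower
bound vanishes for loops that are not simple, so that, summing over all loops,
\[
\sum_\omega W_p(\omega)[1-\Delta_1(\omega)]_+\le\chi^{-1}-(1-p)
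\le\sum_\omega W_1(\omega)=\sum_{n\ge2}D^{*n}(o).
\]
Let $p\uparrow1$. Monotone convergence, Lemma~\ref{l:loops} and \eqref{reduce}
give \eqref{sacp} for self-avoiding walk. \qed

\section{Critical points for percolation models}\label{s:perc}

\subsection{Asymptotics of $\pc^{\rm op}$ and $\pc^{\rm cp}$}

Consider the oriented model with $p<1$, so that $\|q\|_1<1$, and recall
\eqref{rho} and \eqref{V}. Let
\[
H=\sum_{n\ge0}q^{*2n},\qquad\Gamma=H/H(o).
\]
Then $\Gamma(u-v)$ is the probability that two independent killed walks with step
weights $q$, started at $u$ and $v$, ever meet. The binomial theorem gives
$\vep\sum_nq^{*n}\le G$, and $H(o)\ge\sum_n(1-\vep)^{2n}\ge1/(2\vep)$. In
particular, $\vep H\le G$ and $\Gamma\le2G$. We prove below that, uniformly in
$\vep$ and $p<1$,
\begin{equation}\label{orient}
\chi^{-1}=1-p+\frac{\langle V,\Gamma\rangle}{2\vep}+O(\beta^2).
\end{equation}
Since $\langle V,H\rangle=H(o)-1-q^{*2}(o)H(o)$, it follows from \eqref{reduce}
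that
\[
\pc=1+\frac1{2\vep}\Big[1-q^{*2}(o)-\frac1{H(o)}\Big]_{p=1}+O(\beta^2).
\]
For $\vep=1$ and $p=1$ we have $q=D$ and
$H(o)=1+\sum_{n\ge1}D^{*2n}(o)=1+O(\beta)$. So $1-1/H(o)=H(o)-1+O(\beta^2)$, and
\eqref{op} follows. As $\vep\downarrow0$ with $p=1$, we have
$(1-q^{*2}(o))/(2\vep)\to1$ and
\[
2\vep H(o)=\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\,
\frac2{(1-\hat D(k))(2-\vep+\vep\hat D(k))}\longrightarrow G(o).
\]
The critical points converge to $\pc^{\rm cp}$ along $\vep=1/N$, by
Appendix~\ref{s:cp}. Hence $\pc^{\rm cp}=1+[1-1/G(o)]+O(\beta^2)$, which is
\eqref{sacp} because $G(o)-1=\sum_{n\ge2}D^{*n}(o)=O(\beta)$.

\begin{proof}[Proof of \eqref{orient}]
Define a measure on finite sets $\xi\subset\Zd$ by
$\nu=\vep\sum_{x,t}\mP(x+\xi_t\in\cdot\,)$, and write $\nu[\,\cdot\,]$ for the
integral. Then $\rho(a_1,\dots,a_j)=\nu(a_1,\dots,a_j\in\xi)$. If the process is
at $\xi$, then one step later the sites $a$ are present independently, with
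probabilities $\phi_a=1-\prod_{u\in\xi}(1-q(a-u))$. Therefore
\begin{equation}\label{step}
\chi=\vep+\nu[\phi_o],\qquad I(y)=\nu[\phi_o\phi_y]\quad(y\ne o).
\end{equation}
Let $\sigma_j(a)$ be the $j$th elementary symmetric function of the numbers
$q(a-u)$, $u\in\xi$. The Bonferroni inequalities say that
\[
0\le\sigma_1(a)-\phi_a\le\sigma_2(a),\qquad
0\le\phi_a-\sigma_1(a)+\sigma_2(a)\le\sigma_3(a).
\]
Put $R(w)=\sum_{u\ne v}q(u)q(v)\rho(u,v,w)$. Then
$\nu[\sigma_1(o)]=(1-\vep+p\vep)\chi$ and
$\nu[\sigma_2(o)]=\frac12\langle V,I\rangle$. Also
$\nu[\sigma_3(o)]\le\vep\langle D,R\rangle$, because three distinct sites include
a site $w\ne o$, for which $q(w)\le\vep D(w)$. The first identity in
\eqref{step} thus gives
\begin{equation}\label{first}
\Big|1-(1-p)\chi-\frac{\langle V,I\rangle}{2\vep}\Big|\le\langle D,R\rangle .
\end{equation}
Next,
$0\le\sigma_1(o)\sigma_1(y)-\phi_o\phi_y\le\sigma_2(o)\sigma_1(y)+\sigma_1(o)\sigma_2(y)$,
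so the second identity in \eqref{step} gives
\[
0\le(q*q*I)(y)-I(y)\le(q*R)(y)\qquad(y\ne o).
\]
The function $\chi\Gamma$ agrees with $I$ at $o$, and $\Gamma=q*q*\Gamma$
elsewhere. Since $\|q\|_1<1$ and $\chi\Gamma-I$ is bounded, iteration yields
\begin{equation}\label{second}
0\le\chi\Gamma-I\le H*q*R .
\end{equation}
Combining \eqref{first}, \eqref{second} and \eqref{V}, we obtain
\[
\Big|1-(1-p)\chi-\chi\frac{\langle V,\Gamma\rangle}{2\vep}\Big|
\le\langle D+D*q*q*H,R\rangle=\langle D*H,R\rangle\le\frac1\vep\langle D*G,R\rangle .
\]
It suffices to show that
\begin{equation}\label{three}
\sum_w(D*G)(w)\,\rho(u,v,w)\le C\beta\chi\,G^{*2}(u-v),
\end{equation}
since then the error is at most
$C\beta\chi\vep^{-1}\langle V,G^{*2}\rangle=O(\beta^2)\chi$, by \eqref{V} and
\eqref{rw}.

To prove \eqref{three}, let $F_n(u,v;a)$ be the probability that the killed walks
from $u$ and $v$ first meet at step $n\ge0$, at the site $a$. In the second
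expression in \eqref{rho}, follow three occupied paths until two of them first
meet. Up to that time they are bond-disjoint, and later bonds are independent of
earlier ones. Hence
\[
\rho(u,v,w)\le\Phi(u,v;w)+\Phi(u,w;v)+\Phi(v,w;u),\qquad
\Phi(u,v;w)=\sum_{n,a}F_n(u,v;a)\,(q^{*n}*I)(a-w).
\]
By \eqref{second}, $I\le\chi\Gamma\le2\chi G$. As
$\sum_{n,a}F_n(u,v;a)=\Gamma(u-v)$, the first term contributes to \eqref{three}
at most
\[
\Gamma(u-v)\,\|D*G*I\|_\infty\le C\beta\chi\,G(u-v)\le C\beta\chi\,G^{*2}(u-v).
\]
For the second term we use $\|D*G\|_\infty\le C\beta$ and sum freely over $w$. We
have $\sum_wF_0(u,w;a)=\delta(a-u)$. For $n\ge1$, at least one of the two last
steps is an arrow, so $\sum_wF_n(u,w;a)\le\vep(q^{*(n-1)}*(D+q))(a-u)$. Therefore
\[
\sum_w\Phi(u,w;v)\le\Big(I+\vep\sum_{n\ge1}q^{*(2n-1)}*(D+q)*I\Big)(u-v)
\le3(G*I)(u-v)\le6\chi\,G^{*2}(u-v).
\]
The third term is the same with $u$ and $v$ exchanged.
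\end{proof}

\subsection{Asymptotics of $\pc^{\rm pe}$}

Let $p<1$. Let $N(x)$ be the number of sites $v$ such that $\{o,v\}$ is occupied
and $v$ is joined to $x$ by an occupied path avoiding $o$. Then
$\chi-1=\sum_x\mP(N(x)\ge1)$ and $\sum_x\mE N(x)=p\chi-\Sigma_1$. Therefore
\begin{equation}\label{percid}
1=(1-p)\chi+\Sigma_1+\Sigma_2,
\end{equation}
where
\[
\Sigma_1=\sum_{v,x}pD(v)\,\mP(v\lr x,\text{ but only through }o),\qquad
\Sigma_2=\sum_x\mE[N(x)-1]_+ .
\]
Put $c_2=1$ and $c_n=(n+1)/2$ for $n\ge3$. We show that, with sums over all
loops,
\begin{equation}\label{percbd}
\sum_\omega W_p(\omega)\big[c_{|\omega|}-|\omega|\Delta_1(\omega)-2\Delta_2(\omega)\big]_+
\le\frac{\Sigma_1+\Sigma_2}\chi\le\sum_{n\ge2}c_nD^{*n}(o).
\end{equation}
Letting $p\uparrow1$, we then obtain \eqref{pe} from \eqref{percid},
Lemma~\ref{l:loops} and \eqref{reduce}.

\begin{proof}[The upper bound in \eqref{percbd}]
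By the BK inequality, $\Sigma_1\le\chi\sum_vD(v)G(v)=\chi\sum_{n\ge2}D^{*n}(o)$.
Using $[N-1]_+\le\binom N2$ and \eqref{tree},
\[
\Sigma_2\le\frac\chi2\sum_{v\ne v'}D(v)D(v')G^{*2}(v-v')
\le\frac\chi2\big[(D^{*2}*G^{*2})(o)-D^{*2}(o)\big]
=\frac\chi2\sum_{n\ge3}(n-1)D^{*n}(o).\qedhere
\]
\end{proof}

\begin{proof}[The lower bound in \eqref{percbd}]
Let $\gamma$ be a self-avoiding path or a cycle, and let $y$ be one of its sites.
Let $E'$ be the event that, after the bonds of $\gamma$ are deleted, $y\lr x$ and
no two sites of $\gamma$ are connected. Let $E(\gamma,y,x)$ be the intersection
of $E'$ with the independent event that all bonds of $\gamma$ are occupied.

Suppose that an occupied self-avoiding path $\pi$ joins $y$ to $x$, but $E'$
fails. Then either $\pi$ contains a site $a\ne y$ of $\gamma$, or an occupied
path joins a site $a\ne y$ of $\gamma$ to another site $b$ of $\gamma$. If there
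is a path of the second kind that misses $\pi$, then $a\lr b$ and $y\lr x$ occur
disjointly. Otherwise $a\lr z$, $y\lr z$ and $z\lr x$ occur disjointly for some
$z$ on $\pi$. The BK inequality now gives
\begin{equation}\label{E}
\sum_x\mP(E(\gamma,y,x))\ge W_p(\gamma)\,\chi\Big[1-\sum_{\{a,b\}\subset\gamma}G(a-b)
-\sum_{a\in\gamma\setminus\{y\}}G^{*2}(a-y)\Big],
\end{equation}
where the first sum is over pairs of distinct sites.

On $E(\gamma,y,x)$, a self-avoiding occupied path that leaves $\gamma$ cannot
return to it. So every such path from a site of $\gamma$ to $x$ runs along
$\gamma$ to $y$ and leaves it there. This has two consequences.
\begin{itemize}
\item If $\gamma$ is a path from $v$ to $o$, then $E(\gamma,o,x)$ implies the
event in $\Sigma_1$. These events are disjoint for different $\gamma$, because
$\gamma$ is the only occupied self-avoiding path from $v$ to $o$.
\item If $\gamma$ is a cycle through $o$ and $y\ne o$, then $E(\gamma,y,x)$
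implies $N(x)\ge2$. These events are disjoint for different $(\gamma,y)$. Indeed,
$y$ is the first site after $o$ that is common to all occupied self-avoiding
paths from $o$ to $x$, and $\gamma$ is the union of their initial parts up to
$y$.
\end{itemize}
In the first case, the step from $o$ to $v$ followed by $\gamma$ is a simple loop
of weight $pD(v)W_p(\gamma)$. In the second, $\gamma$ corresponds to two simple
loops of length at least 3. So a simple loop $\omega$ of length $n$ contributes
\eqref{E} with coefficient 1 for $y=o$ and, if $n\ge3$, with coefficient
$\frac12$ for each of its $n-1$ other sites. The coefficients add up to $c_n$,
and the subtracted terms add up to at most $n\Delta_1(\omega)+2\Delta_2(\omega)$.
Loops that are not simple contribute zero to the left side of \eqref{percbd},
since $n\Delta_1(\omega)\ge n\ge c_n$ for them.
\end{proof}

This completes the proof of Theorem~\ref{t:main}, subject to the two appendices.

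\appendix
\section{Random walk bounds}\label{s:rw}

Write $g_j=D*G^{*j}$.

\begin{proof}[Proof of \eqref{rw}]
Since $G=\delta+D*G$, we have $G^{*j}=\delta+g_1+\dots+g_j\le\delta+jg_j$, and so
$g_j\le D+jD^{*2}*G^{*j}$. By \eqref{D}, for $d>2j$,
\[
\|D^{*2}*G^{*j}\|_\infty\le\int\frac{\hat D^2}{(1-\hat D)^j}
\le\eta^{-j}\|D\|_2^2+\int_{cL^2|k|^2\le\eta}\frac{d^dk}{(cL^2|k|^2)^j}=O(\beta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:loops}]
A pair $i<i'$ cuts a loop into arcs of lengths $k=i'-i$ and $l=|\omega|-k$. Given
$k$ and $l$, there are $l$ choices of $i$. Hence, for $a=0,1$,
\[
\sum_\omega W_1(\omega)|\omega|^a\Delta_j(\omega)
=\sum_{k,l\ge1}(k+l)^a\,l\sum_zD^{*k}(z)D^{*l}(z)G^{*j}(z).
\]
We have $\sum_{l\ge1}D^{*l}=g_1$, $\sum_llD^{*l}=g_2$ and
$\sum_ll^2D^{*l}\le2g_3$. For $a=0$, the sum is therefore at most
$\|g_2\|_\infty\,g_{j+1}(o)$. For $a=j=1$, it is at most
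$6\|g_3\|_\infty\,g_2(o)$, because $(k+l)l\le k^2+2l^2$. Now apply \eqref{rw}.
\end{proof}

\section{Passage to the contact process}\label{s:cp}

Let $\vep=1/N$, and mark the quantities of the oriented model by a superscript
$(\vep)$. The convergence $\pc^{(\vep)}\to\pc^{\rm cp}$ is known \cite{S01}. We
include a proof under our assumptions.

Fix $p\le2$ and an integer $t$. Started from a finite set $A$, one step of the
oriented model and the contact process run for time $\vep$ have laws within
$O(\vep^2|A|^2)$ in total variation. This is because single removals and
additions have the same probabilities to first order in $\vep$, and the total
jump rate is at most $3|A|$. Both processes are dominated by branching processes
whose second moments up to time $t$ are bounded uniformly in $\vep$. They can
therefore be coupled, step by step, to agree at time $t$ with probability tending
to 1. Uniform integrability then gives $m_t^{(\vep)}\to m_t^{\rm cp}$.

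If $p<\pc^{\rm cp}$, then $m_t^{\rm cp}<1$ for some integer $t$, by \eqref{sub}.
Hence $m_t^{(\vep)}<1$ and $p<\pc^{(\vep)}$ for all small $\vep$. Since
$\pc^{(\vep)}<2$, this shows that $\pc^{\rm cp}\le\liminf\pc^{(\vep)}$.
Conversely, if $p<\limsup\pc^{(\vep)}$, then Proposition~\ref{p:slope} bounds
$\chi_p^{(\vep)}$ by some $X<\infty$ along a subsequence. By \eqref{sub},
$m_t^{\rm cp}\le(X/t)^2<1$ for every integer $t>X$, so that
$\chi_p^{\rm cp}<\infty$. Thus $\limsup\pc^{(\vep)}\le\pc^{\rm cp}$. \qed

\end{document}
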